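\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[totalwidth=158mm, totalheight=245mm]{geometry}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Sc}{\mathcal{S}}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\renewcommand{\theThm}{\Alph{Thm}}
\newtheorem{step}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{exam}[theo]{Example}
\newtheorem{rema}[theo]{Remark}

\title{\Large Peano Models beyond the Plane and the Invariance of Atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{atoms} of a compactum are the elements of its finest monotone decomposition with Peano quotient, when this \emph{core decomposition} exists. Luo, Yang and Yao proved that a rational function $f$ sends each atom of $f^{-1}(K)$ onto an atom of $K$, for every compactum $K\subset\hat{\bbC}$. We determine exactly which branched coverings between closed manifolds of dimension at least three have this property for all $K$ whose pre-image has a core decomposition. The answer depends only on the monodromy group $G$ and a point stabilizer $H$: the property holds if and only if no proper subgroup $M$ of $G$ satisfies $M=\{g: g^{-1}Hg\subset M\}$. Thus it holds for the endomorphism $(z^3,w^3)$ of $\mathbb{CP}^2$ and fails for $(z^3-3z,w^3)$, already on a one-dimensional continuum. We then dispense with the ambient space. We extend the Sch\"onflies equivalence to all compacta and show that it is invariant under all finite-to-one open surjections. Such a map therefore sends atoms onto atoms as soon as its domain or its range embeds in a surface. Finally, we prove a version for maps of infinite degree, which applies to transcendental meromorphic functions.
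\end{abstract}

{\footnotesize \tableofcontents}

\section{Introduction and the Main Theorems}

A compactum is a compact metric space, and a continuum is a connected compactum, possibly a point. A compactum is a \emph{Peano space} if its components are locally connected and, for each $\epsilon>0$, only finitely many of them have diameter above $\epsilon$. All maps below are continuous and all decompositions are upper semi-continuous. A decomposition into continua is \emph{monotone}, and a monotone decomposition whose quotient is a Peano space is a \emph{Peano decomposition}. If one Peano decomposition of $K$ refines all the others, it is the \emph{core decomposition} $\Dc_K^{PS}$. Its elements are the \emph{atoms} of $K$ and its quotient is the \emph{Peano model}.

These notions grew out of complex dynamics. Building on work of Kiwi \cite{Kiwi}, Blokh, Curry and Oversteegen \cite{BCO11,BCO13} constructed the model for polynomial Julia sets and showed that the polynomial acts on it. Curry \cite[Question 5.4]{Curry} asked for a counterpart for rational functions. Loridant, Luo and Yang \cite[Theorem 7]{LLY} proved that every planar compactum has a core decomposition. Luo, Yang and Yao \cite[Theorem A]{LYY18} then obtained the invariance theorem from which we start: \emph{a rational function $f$ sends every atom of $f^{-1}(K)$ onto an atom of $K$, whatever the compactum $K\subset\hat{\bbC}$}. They later extended it to branched coverings of the sphere \cite[Theorem 1.1]{LYY22}. Recently Luo, Thuswaldner, Yao and Zhang \cite{LTYZ} constructed core decompositions for compacta on all closed surfaces. They showed that coverings of surfaces send atoms onto atoms, and that branched coverings send atoms into atoms.

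All these results concern maps between surfaces. In $\mathbb{R}^3$ a core decomposition need not exist \cite[Example 7.1]{LLY}, but the invariance theorem makes sense whenever it does. We therefore ask two questions. Does invariance hold in higher dimensions for those compacta that have atoms? And does it need an ambient map at all?

Let $f:L\to K$ be a finite-to-one open surjection between compacta. For a decomposition $\Dc$ of $K$, write $f^{-1}(\Dc)$ for the family of components of the sets $f^{-1}(d)$, $d\in\Dc$. We say that $f$ \emph{preserves atoms} if $K$ and $L$ have core decompositions and each atom of $L$ is sent onto an atom of $K$. Since the fibers are finite, the last requirement is equivalent to $\Dc_L^{PS}=f^{-1}(\Dc_K^{PS})$; see Lemma \ref{lifting}.

By a \emph{branched covering} we mean a finite-to-one open map $f:N^*\to N$ between closed connected $n$-manifolds. Non-constant holomorphic endomorphisms of $\mathbb{CP}^k$ are examples. Away from its branch values $f$ is a connected finite covering, so it has a monodromy group $G$, which acts transitively on a regular fiber. Our main theorem answers the first question completely.

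\begin{Thm}[\bf Invariance]\label{A}
Let $f:N^*\to N$ be a branched covering in dimension $n\ge3$, with monodromy group $G$ and point stabilizer $H$. The following are equivalent.
\begin{itemize}
\item[\rm(i)] The map $f:f^{-1}(K)\to K$ preserves atoms for every compactum $K\subset N$ such that $f^{-1}(K)$ has a core decomposition.
\item[\rm(ii)] No proper subgroup $M$ of $G$ satisfies
\begin{equation}\label{group}
M=\left\{g\in G:\ g^{-1}Hg\subset M\right\}.
\end{equation}
\end{itemize}
If {\rm(ii)} fails, there is a one-dimensional continuum $K\subset N$, free of branch values, such that $f^{-1}(K)$ is connected, both have core decompositions, and the pre-image of the only non-degenerate atom of $K$ is a continuum made up of uncountably many atoms.
\end{Thm}

Three comments are in order. First, (ii) holds for normal branched coverings and their compositions, and fails whenever $f$ has degree at least two and no non-trivial deck transformation. In particular, the existence of both core decompositions does \emph{not} imply invariance, even for an unbranched covering of degree three. In degree two it does, for arbitrary compacta. See Section \ref{examples}.

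Second, the existence hypothesis in (i) has to be placed on $f^{-1}(K)$. It then passes to $K$ by Theorem \ref{transfer}. In the opposite direction it fails for every branched covering of degree at least two in dimension $n\ge3$; see Example \ref{no-core}.

Third, one half of invariance needs no condition on the group. By Theorem \ref{transfer}, atoms are always sent \emph{into} atoms. So in any dimension a branched self-covering induces a factor system on the Peano model of each completely invariant compactum that has one.

For the second question we need a Sch\"onflies relation that does not refer to the plane. Let $X$ be any compactum, and let $B_\epsilon(\cdot)$ denote open $\epsilon$-neighborhoods. Call $(a,b)\in X\times X$ a \emph{Sch\"onflies pair} if there is a countable compact set $F\subset X$ with the following property:
\begin{quote}
for each $\epsilon>0$ there is an open set $U\subset B_\epsilon(F)$ such that infinitely many components of $X\setminus U$ meet both $B_\epsilon(a)$ and $B_\epsilon(b)$.
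\end{quote}
Let $\Sc_X$ consist of the classes of the smallest closed equivalence containing all such pairs. The choice $F=\{a,b\}$ corresponds to the $S$-function of \cite[Definition 4.1]{LYY18}. Allowing larger sets $F$ is what lets us lift the relation.

Beardon's lemma \cite[Lemma 5.7.2]{Beardon} says that the pre-image of a continuum under a rational function has finitely many components, each mapped onto it. In \cite[Theorem B]{LYY18} these components are shown to be atoms when the continuum is one. The following version holds for all compacta.

\begin{Thm}[\bf Beardon's Lemma for Compacta]\label{B}
For every compactum $X$, the decomposition $\Sc_X$ is monotone and refines each Peano decomposition of $X$. For every finite-to-one open surjection $f:L\to K$ between compacta,
\[\Sc_L=f^{-1}(\Sc_K).\]
If at least one of $K$ and $L$ embeds in a closed surface, then $\Sc_K$ and $\Sc_L$ are both core decompositions, and $f$ preserves atoms.
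\end{Thm}

Hence monodromy plays no role in dimension two. In Theorem \ref{B} the map need not extend to any larger space, its multiplicity need not be bounded, and it may branch along a large set. Nothing is assumed about the other compactum, and the existence of its core decomposition is part of the conclusion. For instance, $L$ may consist of several copies of a planar $K$ glued along an arbitrary closed subset.

The same method handles maps of infinite degree.

\begin{Thm}\label{C}
Let $K$ be a compactum in a closed surface, $L$ any compactum, and $E\subset L$ a countable closed set. Let $f:L\setminus E\to K$ be an open map with discrete fibers. Then $L$ has a core decomposition. The atoms of $L$ that miss $E$ are exactly the compact components of the sets $f^{-1}(d)$, $d\in\Dc_K^{PS}$, and each of these is sent onto $d$. Every non-compact component of $f^{-1}(d)$ lies in an atom that meets $E$.
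\end{Thm}

This applies to any non-constant meromorphic function $f:\bbC\to\hat{\bbC}$ and any compactum $K\subset\hat{\bbC}$, with $L=f^{-1}(K)\cup\{\infty\}$ and $E=\{\infty\}$. In particular, if $f$ is transcendental and $J\ni\infty$ is its Julia set, then every bounded atom of $J$ is sent onto an atom of $J$. No assumption on the singular values is needed.

Section \ref{strategy} reduces Theorem \ref{A} to three statements, which are proved in Sections \ref{pullback} and \ref{curve}. Section \ref{relation} studies $\Sc_X$, and Section \ref{open} proves Theorems \ref{B} and \ref{C}. Section \ref{examples} collects examples and remarks on the hypotheses.

\section{The Strategy to Prove Theorem \ref{A}}\label{strategy}

The proof has three steps, none of which involves a manifold. The first describes what is true for every finite-to-one open map.

\begin{step}\label{transfer}
Let $f:L\to K$ be a finite-to-one open surjection between compacta, and $\Dc$ a monotone decomposition of $K$. Then $f^{-1}(\Dc)$ is a monotone decomposition whose elements are sent onto elements of $\Dc$. It is a Peano decomposition if and only if $\Dc$ is. Moreover, if $L$ has a core decomposition then so does $K$, and every atom of $L$ is sent into an atom of $K$.
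\end{step}

The second step uses symmetry to improve ``into'' to ``onto''.

\begin{step}\label{symmetry}
Let a finite group $G$ act on a compactum $X$, and let $H$ be a subgroup such that no proper subgroup $M$ of $G$ satisfies \eqref{group}. If $X/H$ has a core decomposition, then the natural map $X/H\to X/G$ preserves atoms.
\end{step}

The third step supplies the counterexamples. Here a \emph{graph} is finite and directed, may have loops and multiple edges, and has no isolated vertices.

\begin{step}\label{graphs}
To each graph $\Theta$ one can assign a one-dimensional compactum $X_\Theta$, a closed subset $Y_\Theta$ containing an arc, and a map $\sigma:X_\Theta\to\Theta$, with the following properties.
\begin{itemize}
\item[\rm(1)] If $\Theta$ is connected, so are $X_\Theta$ and $Y_\Theta$. The pull-back by $\sigma$ of a finite covering $\Theta'\to\Theta$ is a covering $X_{\Theta'}\to X_\Theta$, under which the pre-image of $Y_\Theta$ is $Y_{\Theta'}$.
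\item[\rm(2)] $X_\Theta$ has a core decomposition if and only if every edge of $\Theta$ has an end point that carries a loop.
\item[\rm(3)] In that case the points outside $Y_\Theta$ are atoms. If moreover $\Theta$ is connected, then $Y_\Theta$ is a single atom when every vertex carries a loop, and a union of uncountably many atoms otherwise.
\end{itemize}
\end{step}

To return to manifolds we quote two classical results. Let $B_f$ be the set of points at which a branched covering $f:N^*\to N$ is not a local homeomorphism. By the \v{C}ernavskii--V\"ais\"al\"a theorem \cite{Cernavskii,Vaisala}, together with \cite{CH}, the closed sets $f(B_f)$ and $f^{-1}(f(B_f))$ have dimension at most $n-2$. Consequently
\[N_0=N\setminus f(B_f)\qquad\text{and}\qquad N_0^*=f^{-1}(N_0)\]
are dense, and meet every connected open set in a connected set \cite[Chapter IV]{HW}. The group $G$ is the monodromy group of the finite covering $N_0^*\to N_0$.

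The other result is the Menger--N\"obeling theorem \cite[Chapter V]{HW}, in its usual form for manifolds: every map of a one-dimensional compactum into a manifold of dimension at least three is a uniform limit of embeddings. In particular, it is homotopic to an embedding.

\begin{proof}[\bf Proof for Theorem \ref{A}]
Assume (ii). We pass to the normal closure of $f$, as in Berstein and Edmonds \cite{BE}, and recall the construction for completeness. Let $m$ be the degree. Consider the $m$-tuples in $(N^*)^m$ that enumerate a fiber over $N_0$, and let $X_0$ be a component of the space of such tuples. It is a normal covering of $N_0$ with deck group $G$, which acts by permuting coordinates. One coordinate identifies $X_0/H$ with $N_0^*$. The closure $\overline{X_0}$ is a compact $G$-space that maps onto $N^*$ and $N$.

Suppose that $x,x'\in\overline{X_0}$ lie over the same point $y\in N$, and let $O$ be a small connected open neighborhood of $y$. Since $O\cap N_0$ is connected, $G$ permutes the finitely many components of the part of $X_0$ over $O$ transitively. Their diameters tend to zero with that of $O$, because $f$ has finite fibers. Each of $x,x'$ lies in the closure of one of them. Shrinking $O$, we get $x'\in Gx$. Thus $\overline{X_0}/G=N$, and the same argument gives $\overline{X_0}/H=N^*$. Now (i) follows from Theorem \ref{symmetry}, applied to the part of $\overline{X_0}$ over $K$.

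Conversely, let a proper subgroup $M$ satisfy \eqref{group}; note that $H\subset M$. Let $\Theta_0$ be the graph with one vertex and one loop for each $g\in G\setminus M$. Choose a map $\gamma:\Theta_0\to N_0$ that sends this loop to a loop with monodromy $g$. The pull-back of $f$ by $\gamma$ is a graph $\Theta$ with vertex set $G/H$, having an edge from $xH$ to $gxH$ for each $g\in G\setminus M$. It is connected, since $G\setminus M$ generates $G$.

The vertex $xH$ carries no loop if and only if $xHx^{-1}\subset M$, which by \eqref{group} means $x\in M$. So vertices without loops exist. No edge joins two of them, since $gx\notin M$ when $x\in M$ and $g\notin M$. By Theorem \ref{graphs}, the continua $X_{\Theta_0}$ and $X_\Theta$ both have core decompositions. The only non-degenerate atom of $X_{\Theta_0}$ is $Y_{\Theta_0}$, and its pre-image $Y_\Theta$ is a continuum made up of uncountably many atoms. Only finitely many of these can be sent onto $Y_{\Theta_0}$.

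Finally, let $j:X_{\Theta_0}\to N_0$ be an embedding homotopic to $\gamma\circ\sigma$ in $N_0$, and put $K=j(X_{\Theta_0})$. Homotopic maps induce isomorphic coverings, so $f^{-1}(K)\to K$ is isomorphic to $X_\Theta\to X_{\Theta_0}$. Hence $K$ has all the stated properties and (i) fails.
\end{proof}

\section{Peano decompositions can be pulled back}\label{pullback}

This section proves Theorems \ref{transfer} and \ref{symmetry}. Limits of compact sets are taken in the Hausdorff distance. A decomposition \emph{collapses} a set if the set lies in one element. We use the following standard facts \cite{Nadler,Whyburn}.

\begin{itemize}
\item[(F1)] The components of the fibers of a map between compacta form a monotone decomposition. Hence the smallest closed equivalence that collapses a given family of continua has connected classes. Under the projection of a monotone decomposition, the pre-image of a continuum is a continuum.
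\item[(F2)] A compact component of a locally compact metric space has arbitrarily small neighborhoods that are compact and open.
\item[(F3)] If a continuum $Q$ is not contained in a set $W$, the closure of each component of $Q\cap W$ meets $\partial W$. If $Q$ meets two open sets $U,V$ with disjoint closures, some component of $Q\setminus(U\cup V)$ meets both $\overline U$ and $\overline V$.
\end{itemize}

Peano spaces will enter through one simple property.
\begin{itemize}
\item[(P)] Let $z_n\to z$ in a Peano space, and suppose that each $z_n$ lies in a continuum of diameter at least $\delta>0$. Then every neighborhood of $z$ contains a continuum that contains $z_n$ for infinitely many $n$.
\end{itemize}
Indeed, infinitely many $z_n$ lie in one component, which contains $z$ and is locally connected.

Call a continuum $C$ a \emph{split limit} if $C=\lim C_n$, where the continua $C_n$ lie in pairwise distinct components of some closed neighborhood $W$ of $C$. This is a variant of the classical continua of convergence and of the limit continua in \cite{BCO13}.

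\begin{lemma}\label{split}
{\rm(a)} A compactum is a Peano space if and only if each of its split limits is a point.

{\rm(b)} Let $g:X\to Y$ be a map between compacta such that each continuum in $Y$ is the image of a continuum in $X$. Then each split limit in $Y$ is the image of a split limit in $X$. In particular, $Y$ is a Peano space if $X$ is.
\end{lemma}
\begin{proof}
(a) By (P), a Peano space has no non-degenerate split limit. Let $X$ be a compactum that is not a Peano space. If infinitely many components have diameter above some $\epsilon>0$, a limit of them is a non-degenerate split limit, with $W=X$. Otherwise some component $Q$ is not locally connected. Then there are $z\in Q$, a closed ball $W$ of radius $r$ about $z$, and points $z_n\to z$ of $Q$ outside the component of $W$ that contains $z$. Components being closed, we may assume that the $z_n$ lie in distinct components of $W$. By (F3), for large $n$ the point $z_n$ lies in a continuum $C_n$ that stays in the closed ball of radius $r/2$ and reaches its boundary. Any limit of the $C_n$ is a non-degenerate split limit.

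(b) Write $C_n=g(C_n')$ with continua $C_n'$, and pass to a subsequence with $C_n'\to C'$. Then $g(C')=C$, and the $C_n'$ lie in distinct components of the closed neighborhood $g^{-1}(W)$ of $C'$.
\end{proof}

With Theorem \ref{C} in view, we prove the next two lemmas for partially defined maps. In both, $K$ and $L$ are compacta, $\Omega\subset L$ is open, and $f:\Omega\to K$ is an open map with discrete fibers. The first is a local form of Whyburn's theorem on open maps \cite[Chapter VIII]{Whyburn}.

\begin{lemma}\label{lifting}
Let $Q\subset K$ be a continuum and $W\subset\Omega$ a compact set. Only finitely many components of $W\cap f^{-1}(Q)$ miss $\partial W$, and each of them is sent onto $Q$. In particular, if $\Omega=L$ then $f^{-1}(Q)$ has finitely many components, each sent onto $Q$.
\end{lemma}
\begin{proof}
By (F2), such a component $Q'$ is the intersection of a decreasing sequence of sets $Y_k$ that are open and closed in $W\cap f^{-1}(Q)$ and miss $\partial W$. Each $Y_k$ is compact and open in $f^{-1}(Q)$. So $f(Y_k)$ is open and closed in $Q$, and equals $Q$. By compactness $f(Q')=Q$. Finiteness follows because a fiber meets $W$ in a finite set.
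\end{proof}

\begin{lemma}\label{pull}
Let $\Dc$ be a Peano decomposition of $K$. Consider the compact components of the sets $f^{-1}(d)$, $d\in\Dc$, and let $Z$ be the set of points of $L$ that lie in none of them. These compact components, together with the components of $Z$, form a Peano decomposition of $L$.
\end{lemma}
\begin{proof}
Let $\pi$ be the projection of $\Dc$ and put $\psi=\pi\circ f$. Let $e$ be a compact component of a fiber $\psi^{-1}(t)$. By (F2), $e$ has arbitrarily small compact neighborhoods $W\subset\Omega$ with
\begin{equation}\label{isolating}
t\notin\psi(\partial W).
\end{equation}
The set $W\setminus\psi^{-1}(\psi(\partial W))$ is an open neighborhood of $e$ and a union of compact components of fibers. Hence $Z$ is closed. The equivalence whose classes are $Z$ and the compact components is closed too: if $x_n$ is equivalent to $x_n'$ and $x_n\to x\in e$, then $x_n'$ eventually lies in each such $W$. Splitting $Z$ into components, we obtain a monotone decomposition by (F1). Let $\rho$ be its projection. The set $\rho(Z)$ contains no non-degenerate continuum.

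Suppose that $C=\lim C_n$ is a non-degenerate split limit in $\rho(L)$, with closed neighborhood $W_0$. Pick $z\in C\setminus\rho(Z)$, and let $e=\rho^{-1}(z)\subset\psi^{-1}(t)$. Choose $W$ as in \eqref{isolating}, so small that $\rho(W)\subset W_0$ and $C\not\subset\rho(W)$. Take $x_n\in\rho^{-1}(C_n)$ with $\rho(x_n)\to z$. Then $\dist(x_n,e)\to0$ and $\psi(x_n)\to t$.

For large $n$ the continuum $\rho^{-1}(C_n)$ is not contained in $W$, so by (F3) a continuum in $W$ joins $x_n$ to $\partial W$. By \eqref{isolating}, the images of these continua under $\psi$ have diameters bounded away from zero. Now (P) gives a continuum $T$ that misses $\psi(\partial W)$ and contains $\psi(x_n)$ for infinitely many $n$. By Lemma \ref{lifting}, applied to $\pi^{-1}(T)$, the set $W\cap\psi^{-1}(T)$ has finitely many components. One of them contains $x_n$ and $x_{n'}$ with $n\ne n'$. Its image under $\rho$ joins $C_n$ to $C_{n'}$ inside $W_0$, a contradiction. So $\rho(L)$ is a Peano space by Lemma \ref{split}(a).
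\end{proof}

\begin{proof}[\bf Proof for Theorem \ref{transfer}]
The first assertion follows from (F1) and Lemma \ref{lifting}. If $\Dc$ is a Peano decomposition, so is $f^{-1}(\Dc)$, by Lemma \ref{pull} with $\Omega=L$ and $Z=\emptyset$. Each continuum in $K/\Dc$ is the image of a continuum in $L$, and hence of one in $L/f^{-1}(\Dc)$. So the converse follows from Lemma \ref{split}(b).

Now suppose that $\Dc_L^{PS}$ exists. Let $\Dc$ be given by the smallest closed equivalence on $K$ that collapses $f(e)$ for every atom $e$ of $L$. It is monotone by (F1). Since $\Dc_L^{PS}$ refines $f^{-1}(\Dc)$, the latter is a Peano decomposition by Lemma \ref{split}(b), and hence so is $\Dc$. If $\Dc'$ is any Peano decomposition of $K$, then $\Dc_L^{PS}$ refines $f^{-1}(\Dc')$. Thus $\Dc'$ collapses every $f(e)$ and is refined by $\Dc$. Therefore $\Dc=\Dc_K^{PS}$.
\end{proof}

\begin{proof}[\bf Proof for Theorem \ref{symmetry}]
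For a subgroup $J$ of $G$, the orbit map $q_J:X\to X/J$ is finite-to-one and open. Let $\Ec$ be a monotone decomposition of $X$ whose elements are permuted by $J$. The sets $q_J(e)$, $e\in\Ec$, are the fibers of $X/J\to(X/\Ec)/J$. So they form a monotone decomposition, and its pull-back is $\Ec$. By Theorem \ref{transfer}, pulling back is therefore a bijection from the Peano decompositions of $X/J$ onto the $J$-invariant Peano decompositions of $X$. It respects refinement in both directions.

By hypothesis, then, $X$ has a finest $H$-invariant Peano decomposition $\Ec$. Put
\[M=\{g\in G:\ g\Ec=\Ec\}.\]
Since $H\subset M$, every $g\in M$ satisfies $g^{-1}Hg\subset M$. Conversely, suppose that $g^{-1}Hg\subset M$. Then $g\Ec$ is an $H$-invariant Peano decomposition, so $\Ec$ refines $g\Ec$. It follows that $g^k\Ec$ refines $g^{k+1}\Ec$ for all $k$. As $g$ has finite order, $g\Ec=\Ec$.

Thus $M$ satisfies \eqref{group}, and so $M=G$. Hence $\Ec$ is also the finest $G$-invariant Peano decomposition. The atoms of $X/H$ are the sets $q_H(e)$ and those of $X/G$ are the sets $q_G(e)$, for $e\in\Ec$. The natural map sends the former onto the latter.
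\end{proof}

\section{A curve that must be collapsed in one of two directions}\label{curve}

This section proves Theorem \ref{graphs}. In \cite[Example 9.1]{LYY18}, two coordinate projections give incompatible Peano decompositions of a continuum in $\mathbb{R}^3$. We start from the same idea, but arrange that every Peano decomposition must follow one of two prescribed projections.

Let $S\subset[0,1]^2$ be Sierpi\'nski's carpet, and let $\Cc$ be the part of the ternary Cantor set in $[\frac23,1]$. For $t\in\Cc$, the \emph{column} $\{t\}\times[0,1]$ and the \emph{row} $[0,1]\times\{t\}$ lie in $S$. Let $\kappa:[0,1]\to[0,1]$ be a non-decreasing surjection whose non-degenerate fibers are the closures of the components of $[0,1]\setminus\Cc$. Define $p,q:S\to[0,1]$ by
\[p(x,y)=\kappa(x),\qquad q(x,y)=\kappa(y).\]
A fiber of $p$ is a column, or the part of $S$ over the closure of a gap of $\Cc$, or the part of $S$ over $[0,\frac23]$. In the second case it consists of two columns and finitely many small copies of $S$ joining them. In the third it consists of a chain of five copies of $S$ and a column attached to it. So each fiber of $p$ is a continuum that contains a column. Likewise, each fiber of $q$ is a continuum that contains a row.

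A \emph{transversal} is a closed subset of $S$ that meets every row and every column. Since the hyperspace of $S$ is compact and metrizable, there is a sequence $A_1,A_2,\ldots$ of transversals such that every transversal is the limit of a subsequence. With $(\mathbf e_n)$ the standard basis of $\ell^2$, put
\[S_n=\left\{\left(z,\ 2^{-n}\dist(z,A_n)\,\mathbf e_n\right):\ z\in S\right\},\qquad \Gamma=S\cup\bigcup_{n\ge1}S_n\ \subset\ S\times\ell^2,\]
where $S$ is identified with $S\times\{0\}$. Each $S_n$ is a copy of $S$, we have $S_n\cap S=A_n$, the set $S_n\setminus A_n$ is open in $\Gamma$, and $S_n\to S$. Thus $\Gamma$ is a continuum. It contains the disjoint arcs
\[\alpha=[\tfrac23,1]\times\{0\}\subset q^{-1}(0),\qquad \beta=\{0\}\times[\tfrac23,1]\subset p^{-1}(0).\]
Note that $\alpha$ meets every fiber of $p$ and $\beta$ meets every fiber of $q$.

Given a graph $\Theta$, take an arc $I_v=\{v\}\times[\frac23,1]$ for each vertex $v$, and a copy of $\Gamma$ for each edge. If the edge $e$ runs from $u$ to $v$, identify the points $(t,0)\in\alpha$ and $(0,t)\in\beta$ of its copy with $(u,t)$ and $(v,t)$ respectively. The result is the compactum $X_\Theta$. It is one-dimensional by the countable closed sum theorem. Let $\iota_e:\Gamma\to X_\Theta$ be the map onto the copy belonging to $e$, and put $Y_\Theta=\bigcup_e\iota_e(S)$.

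Fix a map $s:\Gamma\to[0,1]$ with $s^{-1}(0)=\alpha$ and $s^{-1}(1)=\beta$. Let $\sigma$ send $\iota_e(z)$ to the point of $e$ with parameter $s(z)$. For a covering $\Theta'\to\Theta$, the natural map from $X_{\Theta'}$ to the fiber product $X_\Theta\times_\Theta\Theta'$ is a continuous bijection between compacta. Part (1) of Theorem \ref{graphs} is now clear. The other parts rest on the following lemma.

\begin{lemma}\label{dichotomy}
A monotone decomposition of $X_\Theta$, with projection $\pi$, is a Peano decomposition if and only if for each edge $e$ the map $\phi=\pi\circ\iota_e$ is constant on every fiber of $p$ or is constant on every fiber of $q$.
\end{lemma}
\begin{proof}
Since $X_\Theta$ has finitely many components, its quotient is a Peano space exactly when it is locally connected. For $z\in S$, write $z^{(n)}$ for the point of $S_n$ above $z$.

\emph{Sufficiency.} Fix $\epsilon>0$ and an edge $e$, and suppose that $\phi$ is constant on the fibers of $p$, say. Each fiber contains a column and so meets $A_n$. Its copy in $S_n$ is therefore a continuum that meets $S$. Since $\phi(z^{(n)})\to\phi(z)$ uniformly, there is $n_0$ such that for $n>n_0$ all these copies have images of diameter less than $\epsilon$. The set $\phi(S\cup S_1\cup\cdots\cup S_{n_0})$ is a finite union of continua of diameter less than $\epsilon$. Enlarge each of them by those of the above images that meet it. This expresses $\phi(\Gamma)$ as a finite union of connected sets of diameter at most $3\epsilon$. Hence $\pi(X_\Theta)$ has Sierpi\'nski's property S and is locally connected \cite[Chapter VIII]{Nadler}.

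\emph{Necessity.} Fix $e$, and let $\Qc$ be the decomposition of $S$ into the components of the fibers of $\phi|_S$. We first claim that every $Q\in\Qc$ meets every transversal $A$. Take $z\in Q$; we may assume $z\notin A$. Restrict to large $n$ in a subsequence with $A_n\to A$, so that $z\notin A_n$. By local connectedness there are continua $T_n$ that contain $\phi(z)$ and $\phi(z^{(n)})$ and whose diameters tend to zero.

The map $\iota_e$ sends $S_n\setminus A_n$ homeomorphically onto an open subset $O_n$ of $X_\Theta$. The continuum $\pi^{-1}(T_n)$ contains the points $\iota_e(z^{(n)})\in O_n$ and $\iota_e(z)\notin O_n$. By (F3), the component of $\pi^{-1}(T_n)\cap O_n$ through the first point accumulates on $\partial O_n$. Transporting it to $S_n\setminus A_n$ and taking the closure, we get a continuum $Q_n\subset S_n$ with
\[z^{(n)}\in Q_n,\qquad Q_n\cap A_n\ne\emptyset,\qquad \phi(Q_n)\subset T_n.\]
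A limit of the $Q_n$ is a continuum in $S$ that joins $z$ to $A$ and on which $\phi$ is constant. It lies in $Q$, which proves the claim.

Next, every $Q\in\Qc$ contains a row or a column. Otherwise each row and each column has a point off $Q$. By compactness of $\Cc$, the set $\{z\in S:\dist(z,Q)\ge\delta\}$ is then a transversal for small $\delta>0$, contrary to the claim. Since each row meets each column, it follows that all members of $\Qc$ contain a column or all contain a row. By symmetry we may assume the former.

Let $T$ be the non-empty closed set of those $t\in\Cc$ whose column lies in one member of $\Qc$. Let $J$ be a component of $[0,1]\setminus T$, and $S_J=S\cap(\overline J\times[0,1])$. A member of $\Qc$ that meets $S_J$ is connected and contains a column over $T$. Hence it meets, and therefore contains, the column over a point of $\overline J\cap T$. Thus $S_J$ is covered by at most two members of $\Qc$, and each connected subset of $S_J$ lies in one of them. Every fiber of $p$ is either a column over $T$ or a connected subset of some $S_J$. So $\phi$ is constant on it.
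\end{proof}

\begin{proof}[\bf Proof for Theorem \ref{graphs}]
It remains to prove (2) and (3). Consider a Peano decomposition of $X_\Theta$, an edge $e$ from $u$ to $v$, and the map $\phi=\pi\circ\iota_e$. We claim that
\begin{equation}\label{ends}
\begin{aligned}
I_v\text{ is collapsed}\quad&\Longleftrightarrow\quad\phi\text{ is constant on the fibers of }p,\\
I_u\text{ is collapsed}\quad&\Longleftrightarrow\quad\phi\text{ is constant on the fibers of }q.
\end{aligned}
\end{equation}
In the first line, ``$\Leftarrow$'' holds because $\beta\subset p^{-1}(0)$. For ``$\Rightarrow$'', Lemma \ref{dichotomy} lets us assume that $\phi$ is constant on the fibers of $q$. These all meet $\beta$, so $\phi$ is constant on $S$. The second line is symmetric. By Lemma \ref{dichotomy} again, at least one of $I_u,I_v$ is collapsed. In particular, $I_v$ is collapsed whenever $v$ carries a loop.

Call a set $B$ of vertices \emph{independent} if no edge, loops included, has both ends in $B$. For such a set define $w_B:Y_\Theta\to[0,1]$ as follows. If $e$ runs from $u$ to $v$, then on $S$
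\[w_B\circ\iota_e=\begin{cases}p&\text{if }u\in B,\\ q&\text{if }v\in B,\\ 0&\text{otherwise.}\end{cases}\]
These formulas agree on the arcs, where $w_B(v,t)=\kappa(t)$ for $v\in B$ and $w_B(v,t)=0$ for $v\notin B$. Let $\Dc_B$ consist of the components of the fibers of $w_B$ and the single points outside $Y_\Theta$. It is a Peano decomposition by Lemma \ref{dichotomy}, and it does not collapse $I_v$ for $v\in B$.

Suppose that an edge joins two vertices $u,v$ without loops. Then $\{u\}$ and $\{v\}$ are independent. A common refinement of $\Dc_{\{u\}}$ and $\Dc_{\{v\}}$ collapses neither $I_u$ nor $I_v$, so it is not a Peano decomposition. Hence there is no core decomposition.

Otherwise the set $B$ of all vertices without loops is independent. Every Peano decomposition collapses the arcs $I_v$ with $v\notin B$. By \eqref{ends}, it collapses the image under $\iota_e$ of each fiber of $w_B\circ\iota_e$. Indeed, this is immediate when $e$ has an end in $B$. When it has none, $\phi$ is constant on $\alpha$ and on the fibers of $p$, hence on $S$. So each fiber of $w_B$ is a finite union of collapsed continua, and its components are collapsed. Therefore $\Dc_B$ is the core decomposition. Finally, $w_B$ vanishes identically if $B=\emptyset$ and maps onto $[0,1]$ if not. This gives (3).
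\end{proof}

\section{The Sch\"onflies relation on an arbitrary compactum}\label{relation}

We begin with a way to find Sch\"onflies pairs, which is immediate from the definition. Say that open sets $U_k$ \emph{shrink to} $F$ if each neighborhood of $F$ contains all but finitely many of them.
\begin{itemize}
\item[($*$)] Let $U_k$ shrink to a countable compact set $F\subset X$. For each $k$, let $Q_{k,1},Q_{k,2},\ldots$ be distinct components of $X\setminus U_k$, and let $a_{k,n},b_{k,n}\in Q_{k,n}$. Let $(a_k,b_k)$ be a cluster point of $(a_{k,n},b_{k,n})$ as $n\to\infty$. Then each cluster point of the sequence $(a_k,b_k)$ is a Sch\"onflies pair.
\end{itemize}

\begin{lemma}\label{forced}
The decomposition $\Sc_X$ is monotone and refines every Peano decomposition of $X$. Hence it is the core decomposition whenever its quotient is a Peano space.
\end{lemma}
\begin{proof}
Let $(a,b)$ be a Sch\"onflies pair, with countable set $F$. For $\epsilon=1/k$, let $C^k$ be a limit of distinct components provided by the definition. Let $C$ be a limit of a subsequence of the $C^k$. It is a continuum containing $a$ and $b$, and $(a,z)$ is a Sch\"onflies pair for all $z\in C$, by ($*$). So $\Sc_X$ is generated by a family of continua and is monotone by (F1).

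Let $\pi$ be the projection of a Peano decomposition, and suppose that $3\delta=\dist(\pi(a),\pi(b))>0$. The compact sets $\pi(\overline{B_\epsilon(F)})$ decrease to the countable set $\pi(F)$. So for small $\epsilon$ they contain no continuum of diameter $\delta$ or more. Take $\epsilon$ so small that, in addition, $\pi$ sends $B_\epsilon(a)$ into $B_\delta(\pi(a))$ and $B_\epsilon(b)$ into $B_\delta(\pi(b))$. Let $U$ and the distinct components $C_n$ of $X\setminus U$ be as in the definition.

Each $\pi(C_n)$ has diameter at least $\delta$, so a limit of these continua contains a point outside $\pi(\overline U)$. By (P), some continuum $T$ disjoint from $\pi(\overline U)$ meets $\pi(C_n)$ for infinitely many $n$. Then $\pi^{-1}(T)$ is a continuum in $X\setminus U$ that meets infinitely many of its components. This is impossible, so $\pi(a)=\pi(b)$.
\end{proof}

On a surface, $\Sc_X$ is the core decomposition constructed in \cite{LLY,LTYZ}. We give a short direct proof. It replaces the separation arguments of those papers by Euler's formula.

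\begin{lemma}\label{surface}
If $X$ is a compactum in a closed surface $\Sigma$, then $\Sc_X$ is a Peano decomposition.
\end{lemma}
\begin{proof}
By Lemma \ref{split} it suffices to show that $\Sc_X$ collapses each split limit $C=\lim C_n$ of $X$. Let $W_0$ be the corresponding closed neighborhood of $C$ in $X$. Choose a compact connected subsurface $W\subset\Sigma$, possibly without boundary, such that $C$ lies in its interior and $W\cap X\subset W_0$. Given $a\ne b$ in $C$, take arbitrarily small open disks $D_a\ni a$ and $D_b\ni b$ whose closures are disjoint closed disks in the interior of $W$. Put $W'=W\setminus(D_a\cup D_b)$.

By (F3), for all large $n$ some component $Q_n$ of $X\cap W'$ meets $C_n$, $\partial D_a$ and $\partial D_b$. The $Q_n$ are distinct, because they lie in distinct components of $W_0$. Again by (F3), those that miss $\partial W$ are components of $X\setminus(D_a\cup D_b)$.

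Suppose that $m\ge2$ of the $Q_n$ meet the same boundary circle $J$ of $W$. They have disjoint connected open neighborhoods in $W'$. In each neighborhood choose a triod that has its three ends on $\partial D_a$, $\partial D_b$ and $J$, and otherwise lies in the interior of $W'$. Cap the boundary circles of $W$ by disks, obtaining a closed surface of Euler characteristic $\chi$. Joining the ends of the triods to the centers of $D_a$, $D_b$ and the cap on $J$, we embed the complete bipartite graph $K_{3,m}$ in this surface. It has $m+3$ vertices, $3m$ edges and at most $3m/2$ faces, so Euler's formula gives $m\le6-2\chi$.

Thus only finitely many $Q_n$ meet $\partial W$. It follows that $(a,b)$ is a Sch\"onflies pair, with $F=\{a,b\}$.
\end{proof}

\section{Sch\"onflies classes are preserved by open maps}\label{open}

This section proves Theorems \ref{B} and \ref{C}. The first lemma requires no planarity and no properness. The auxiliary equivalence in its proof is adapted from the relation $\approx$ of \cite[Section 7]{LYY18}.

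\begin{lemma}\label{onto}
Let $K,L$ be compacta, $E\subset L$ a countable closed set, possibly empty, and $f:L\setminus E\to K$ an open map with discrete fibers. For each $d\in\Sc_K$, every component of $f^{-1}(d)$ is collapsed by $\Sc_L$.
\end{lemma}
\begin{proof}
Let $\rho$ be the projection of $\Sc_L$. For $y\in K$ consider the countable set
\[\Phi(y)=\rho\left(f^{-1}(y)\cup E\right).\]
It suffices to prove that $\Phi$ is constant on $d$. For then $\rho$ sends each component of $f^{-1}(d)$ to a countable connected metric space, that is, to a point. We show that the equivalence $\Phi(y)=\Phi(y')$ is closed and contains all Sch\"onflies pairs.

Let $y_n\to y$ and $y_n'\to y'$ with $\Phi(y_n)=\Phi(y_n')$, and let $x\in f^{-1}(y)$. As $f$ is open, there are $x_n\to x$ with $f(x_n)=y_n$ for large $n$. Choose $x_n'\in f^{-1}(y_n')\cup E$ with $\rho(x_n')=\rho(x_n)$. A cluster point $x'$ of the $x_n'$ lies in $f^{-1}(y')\cup E$ and satisfies $\rho(x')=\rho(x)$. So $\Phi(y)\subset\Phi(y')$, and equality follows by symmetry.

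Now let $(a,b)$ be a Sch\"onflies pair of $K$ with countable set $F$, and let $x\in f^{-1}(a)$. For large $k$, the ball $B_{1/k}(x)$ lies in the compact set $W_k=L\setminus B_{1/k}(E)$. Choose $0<\epsilon_k<1/k$ with $B_{\epsilon_k}(a)\subset f(B_{1/k}(x))$. There are an open set $U_k\subset B_{\epsilon_k}(F)$ and distinct components $Q_{k,n}$ of $K\setminus U_k$ that meet both $B_{\epsilon_k}(a)$ and $B_{\epsilon_k}(b)$. By compactness of $L$, the open sets
\[U_k'=f^{-1}(U_k)\cup B_{1/k}(E)\]
shrink to the countable compact set $f^{-1}(F)\cup E$.

Pick $x_{k,n}\in B_{1/k}(x)\cap f^{-1}(Q_{k,n})$, and let $Q'_{k,n}$ be its component in $W_k\cap f^{-1}(Q_{k,n})$. For fixed $k$, these are distinct components of $L\setminus U_k'=W_k\cap f^{-1}(K\setminus U_k)$. By Lemma \ref{lifting}, each $Q'_{k,n}$ meets $\partial W_k$ or $f^{-1}(B_{\epsilon_k}(b))$. So ($*$) gives a Sch\"onflies pair $(x,x')$ of $L$ with $x'\in E\cup f^{-1}(b)$. Hence $\rho(x)\in\Phi(b)$. This proves $\Phi(a)\subset\Phi(b)$, and again equality follows by symmetry.
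\end{proof}

\begin{lemma}\label{into}
A finite-to-one open surjection $f:L\to K$ between compacta sends each element of $\Sc_L$ into an element of $\Sc_K$.
\end{lemma}
\begin{proof}
Let $\pi$ be the projection of $\Sc_K$, and let $(x,x')$ be a Sch\"onflies pair of $L$ with countable set $F$. It suffices to show that $\pi(f(x))=\pi(f(x'))$. Suppose not. Since a countable compactum is zero-dimensional, $f(F\cup\{x,x'\})$ is the union of compact sets $F_0\ni f(x)$ and $F_1\ni f(x')$ with $\pi(F_0)\cap\pi(F_1)=\emptyset$.

For large $k$, the sets $V_i=B_{1/k}(F_i)$ have disjoint closures. Put $V=V_0\cup V_1$. The definition, with $\epsilon$ small enough, gives an open set $U\subset f^{-1}(V)$ such that infinitely many components of $L\setminus U$ meet both $f^{-1}(V_0)$ and $f^{-1}(V_1)$. By (F3), each of them contains a component of $f^{-1}(K\setminus V)$ whose image meets both $\overline{V_0}$ and $\overline{V_1}$. By Lemma \ref{lifting}, only finitely many components of $f^{-1}(K\setminus V)$ lie over any one component of $K\setminus V$. Thus infinitely many components of $K\setminus V$ meet both $\overline{V_0}$ and $\overline{V_1}$.

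Letting $k\to\infty$ and using ($*$), we find a Sch\"onflies pair of $K$ in $F_0\times F_1$. This contradicts $\pi(F_0)\cap\pi(F_1)=\emptyset$.
\end{proof}

\begin{proof}[\bf Proof for Theorem \ref{B}]
The first assertion is Lemma \ref{forced}. Each element of $\Sc_L$ is connected, so by Lemma \ref{into} it lies in an element of $f^{-1}(\Sc_K)$. Lemma \ref{onto} with $E=\emptyset$ gives the reverse refinement. Hence $\Sc_L=f^{-1}(\Sc_K)$. If one of the compacta embeds in a closed surface, one of $\Sc_K,\Sc_L$ is a Peano decomposition by Lemma \ref{surface}. By Theorem \ref{transfer} so is the other, and the elements of $\Sc_L$ are sent onto elements of $\Sc_K$. Both are core decompositions by Lemma \ref{forced}.
\end{proof}

\begin{proof}[\bf Proof for Theorem \ref{C}]
By Lemmas \ref{forced} and \ref{surface} we have $\Sc_K=\Dc_K^{PS}$. Apply Lemma \ref{pull} to this decomposition. We obtain a set $Z\supset E$ and a Peano decomposition $\Ec$ of $L$, which is refined by $\Sc_L$.

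By Lemma \ref{onto}, $\Sc_L$ collapses every component of every $f^{-1}(d)$. A non-compact component is closed in $L\setminus E$, so its closure meets $E$. Hence $Z$ is covered by the countably many elements of $\Sc_L$ that meet $E$, and so $\Sc_L$ also collapses each component of $Z$. Therefore $\Sc_L=\Ec$, and this is the core decomposition by Lemma \ref{forced}. The atoms inside $Z$ all meet $E$. The other atoms are the compact components of the sets $f^{-1}(d)$, and each is sent onto $d$ by Lemma \ref{lifting}.
\end{proof}

\section{Examples and Remarks on the Hypotheses}\label{examples}

We first illustrate condition (ii) of Theorem \ref{A}. Subgroups satisfying \eqref{group} are familiar from Wielandt's work on subnormality \cite{Wielandt}.

\begin{exam}
Suppose that there is a chain $H=H_0\lhd H_1\lhd\cdots\lhd H_k=G$, as happens for a composition of normal branched coverings. Let $M$ satisfy \eqref{group}. If $H_i\subset M$ and $g\in H_{i+1}$, then $g^{-1}Hg\subset H_i\subset M$, so $g\in M$. By induction $M=G$, and (ii) holds. At the other extreme, suppose that the degree is at least two and the deck group is trivial. Then $H$ is its own normalizer, so $M=H$ satisfies \eqref{group} and (ii) fails.

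Condition (ii) is strictly weaker than the existence of such a chain. Let $G$ be the symmetric group $\mathfrak S_5$ and let $H$ be generated by $(1\,2)$. A subgroup $M$ satisfying \eqref{group} contains the normalizer $\mathfrak S_2\times\mathfrak S_3$ of $H$. So it also contains a permutation that conjugates $(1\,2)$ to $(3\,4)$. Since $\mathfrak S_2\times\mathfrak S_3$ is maximal, $M=G$. Yet $H$ lies in no proper normal subgroup of $G$.
\end{exam}

\begin{exam}
The polynomial maps $(z,w)\mapsto(z^3,w^3)$ and $(z,w)\mapsto(z^3-3z,w^3)$ extend to holomorphic endomorphisms of $\mathbb{CP}^2$. The first is normal and satisfies (ii). For the second, $G=\mathfrak S_3\times\mathbb{Z}/3$ and $H=\mathfrak S_2\times\{0\}$. The subgroup $M=\mathfrak S_2\times\mathbb{Z}/3$ satisfies \eqref{group}. So the invariance theorem for rational functions does not extend to two complex variables, even where both core decompositions exist.
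\end{exam}

\begin{exam}\label{no-core}
Let $f$ be any branched covering of degree at least two in dimension $n\ge3$. Repeat the embedding argument of Section \ref{strategy} with $\Theta_0$ a single loop of non-trivial monodromy. Then $\Theta$ has a component that is a cycle of length at least two. By Theorem \ref{graphs}(2), we obtain a one-dimensional continuum $K$ that has a core decomposition while $f^{-1}(K)$ has none.
\end{exam}

\begin{rema}
Let $f:L\to K$ be an open surjection between compacta whose fibers have at most two points. Let $\tau$ exchange the points of each two-point fiber and fix the remaining points. Since $f$ is open, the fibers vary continuously, so $\tau$ is continuous and $K=L/\langle\tau\rangle$. By Theorem \ref{symmetry} with $H$ trivial, $f$ preserves atoms whenever $L$ has a core decomposition. A non-normal covering of degree three, on the other hand, violates (ii). So three is the least multiplicity at which invariance can fail between compacta with core decompositions.
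\end{rema}

Neither hypothesis on the map in Theorem \ref{B} can be dropped, even for planar compacta.

\begin{exam}
Let $X=\{0,1,\frac12,\frac13,\ldots\}\times[0,1]$. Its only non-degenerate atom is $d=\{0\}\times[0,1]$. The projection $X\to[0,1]$ is open and has countable fibers, but the image of $d$ lies in no atom. Next, let $L$ be the disjoint union of $X$ and a segment. Map $X$ identically to itself and the segment homeomorphically onto $d$. This map is at most two-to-one and satisfies the conclusion of Beardon's lemma, but it is not open. Each point of the extra segment is an atom of $L$ whose image is not an atom of $X$.
\end{exam}

\end{document}
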